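\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\inte}{{\mathrm{int}}\,}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Klee's problem by power series]{Klee's problem on inner section functions: a short proof by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardner, Ryabogin, Yaskin, and Zvavitch showed that in $\R^n$, $n\ge 3$, a smooth convex body of revolution with no center of symmetry can have the same inner section function as an origin-symmetric one. We give a short proof that treats all dimensions at once and uses no harmonic analysis. The maximal sections of the first body are described by one convergent power series in two variables, and the second body is obtained by dividing its coefficients by moments of the sphere. Both bodies are real analytic and can be taken as close to the unit ball as desired.
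\end{abstract}

\maketitle

\section{Introduction}

The {\em inner section function} of a convex body $K$ in $\R^n$ assigns to a unit vector $u$ the largest $(n-1)$-dimensional volume of a slice of $K$ orthogonal to $u$:
$$m_K(u)=\max_{t\in\R}V(K\cap(u^{\perp}+tu)).$$
For its history, and its connection with measurements of Fermi surfaces, see \cite[Note~8.12]{G}. Translating $K$ or replacing it by $-K$ leaves $m_K$ unchanged, and in 1969 Klee \cite{Kl} asked whether, for $n\ge3$, these are the only ambiguities in recovering $K$ from $m_K$. Among origin-symmetric bodies there is no ambiguity. Their largest slices are the central ones, whose volumes determine the body by Funk's section theorem \cite[Corollary~7.2.7]{G}.

Gardner, Ryabogin, Yaskin, and Zvavitch \cite{GRYZ} showed that the general answer is no. They perturb the ball to a body of revolution $K$ without a center, and define an origin-symmetric body $L$ with $m_L=m_K$ by inverting the spherical Radon transform. The difficulty is to prove that $L$ is convex. For this they bound the derivatives of all orders of the position and volume of the maximal section, uniformly in the perturbation parameter. They then carry these bounds through the inversion by means of Fourier transforms of homogeneous distributions, with separate formulas in even and odd dimensions.

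Nazarov, Ryabogin, and Zvavitch \cite{NRZ2} later proved that $m_K$ can even be constant without $K$ being a ball. Their proof is longer. It solves systems of nonlinear integral equations, and in odd dimensions it also uses the spherical Radon transform and the Borsuk--Ulam theorem. For $n=4$ the same authors have a short elementary argument \cite{NRZ1}, which, as they point out in \cite{NRZ2}, is confined to that dimension. We know of no earlier solution of Klee's problem in all dimensions besides those in \cite{GRYZ} and \cite{NRZ2}.

Here we prove the theorem of \cite{GRYZ}, with real analytic bodies, using only Brunn's theorem, the implicit function theorem, and termwise integration of power series. We take from \cite{GRYZ} the body $K$, the plan of solving for $L$, and the use of the implicit function theorem to locate the maximal section. The new step is to merge the small parameter $\ee$ with the axis of revolution into a single small vector $\ee e_n$. A slice orthogonal to $u$ depends on this vector only through its components along and across $u$, and these are small whatever $u$ is. So all directions and all small $\ee$ are covered by one Taylor series at one point, and there are no uniform estimates to make. The equation for $L$ is then solved coefficient by coefficient. That last device is old: on rotationally symmetric functions the spherical Radon transform is an integral of Abel type (see \cite{F} and \cite[Theorem~C.2.9]{G}), and the termwise solution of such equations goes back to Abel \cite{A}.

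Section~\ref{prelim} lists the standard facts we need, Section~\ref{main} contains the theorem and its proof, and Section~\ref{conclude} compares the outcome with earlier work.

\section{Definitions, notation, and preliminaries}\label{prelim}

We write $o$ for the origin, $e_1,\dots,e_n$ for the standard basis, and $S^{n-1}$ for the unit sphere of $\R^n$. The letter $V$ denotes $(n-1)$-dimensional volume, $\kappa_{n-1}$ is the volume of the unit ball of $\R^{n-1}$, and $dv$ is surface measure. A {\em convex body} is a compact convex set with interior points. It is {\em origin symmetric} if $K=-K$, and {\em centrally symmetric} if some translate of it is origin symmetric. The {\em radial function} of a body $K$ that is star-shaped about $o$ is $\rho_K(v)=\max\{c\ge0:cv\in K\}$, $v\in S^{n-1}$.

For a convex body $K$ and $u\in S^{n-1}$, put $A_{K,u}(t)=V(K\cap(u^\perp+tu))$. If $tu\in\inte K$, polar coordinates in $u^\perp$ give
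\begin{equation}\label{polar}
A_{K,u}(t)=\frac1{n-1}\int_{S^{n-1}\cap u^\perp}\rho_{K-tu}(v)^{n-1}\,dv.
\end{equation}
If $w$ is a unit vector in $u^\perp$, we identify $S^{n-1}\cap u^\perp$ isometrically with $S^{n-2}$ in such a way that $\langle v,w\rangle$ becomes the first coordinate $v_1$.

Brunn's theorem (see \cite[Section~B.2]{G}) says that $A_{K,u}^{1/(n-1)}$ is concave on the interval where $A_{K,u}>0$. Hence $m_K(u)=A_{K,u}(t)$ whenever $tu\in\inte K$ and $A_{K,u}'(t)=0$. Likewise, $m_K(u)=A_{K,u}(0)$ if $K$ is origin symmetric, since $A_{K,u}$ is then even.

{\em Analytic} always means real analytic. A function is analytic at a point if it is the sum of an absolutely convergent power series near that point. We use the following form of the implicit function theorem \cite[Chapter~2]{KP}. If $F(x,y)$, $x\in\R^d$, $y\in\R$, is analytic at $(o,y_0)$, and $F=0\ne\partial F/\partial y$ there, then there is a function $y(x)$, analytic at $o$, with $y(o)=y_0$ and $F(x,y(x))=0$ near $o$.

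Both bodies will be convex for the following familiar reason.
\begin{itemize}
\item[(C)] {\em Let $\rho_\ee(v)$ be a $C^\infty$ function of $(\ee,v)\in(-\ee_0,\ee_0)\times S^{n-1}$ with $\rho_0\equiv1$. Then $\rho_\ee\to1$ in every $C^k(S^{n-1})$ as $\ee\to0$, and for small $\ee$, $\rho_\ee$ is the radial function of a convex body.}
\end{itemize}
The convergence follows from the compactness of $S^{n-1}$. For convexity, let $Q_\ee(x)=|x|^2\rho_\ee(x/|x|)^{-2}$ and $Q_\ee(o)=0$. The Hessian of $Q_\ee$ is homogeneous of degree $0$ and tends uniformly on $S^{n-1}$ to twice the identity. For small $\ee$, therefore, $Q_\ee$ is convex on each line that misses $o$, and by continuity on every line. The body in question is $\{Q_\ee\le1\}$.

\section{Main result}\label{main}

\begin{thm}\label{mainthm}
For every $n\ge3$ there are convex bodies of revolution $K$ and $L$ about the $x_n$-axis in $\R^n$ such that $m_K=m_L$, although $L$ is origin symmetric and $K$ is not centrally symmetric. The radial functions $\rho_K$ and $\rho_L$ are analytic, and in particular $C^\infty$, on $S^{n-1}$. For any given $k$, both can be taken arbitrarily close to $1$ in $C^k(S^{n-1})$.
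\end{thm}

We need three lemmas. The first concerns the body of \cite{GRYZ}, with the parameter used there replaced by its cube.

\begin{lem}\label{lem1}
For $0<\ee<1$, the body of revolution
$$K_\ee=\{x\in\R^n:|x|^3+(\ee x_n)^3\le1\}$$
has the analytic radial function $\rho_{K_\ee}(v)=(1+\ee^3v_n^3)^{-1/3}$ and is not centrally symmetric. It is convex if $\ee$ is small.
\end{lem}

\begin{proof}
The formula for $\rho_{K_\ee}$ follows from homogeneity, and convexity from (C). Since $|x|^3\ge\sum_i|x_i|^3$, the only points of $K_\ee$ with $|x_1|\ge1$ are $\pm e_1$. Reflection in a center of symmetry would have to exchange these two points, so the center would be $o$. But $\rho_{K_\ee}(e_n)\ne\rho_{K_\ee}(-e_n)$.
\end{proof}

Given $\ee>0$ and $u\in S^{n-1}$, choose real numbers $a,b$ and a unit vector $w\in u^\perp$ with
\begin{equation}\label{split}
\ee e_n=au+bw.
\end{equation}
Either sign of $b$ is allowed. Then
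\begin{equation}\label{ab}
a^2+b^2=\ee^2,\qquad b^2=\ee^2(1-u_n^2),\qquad \ee v_n=b\langle v,w\rangle\quad\text{for }v\in u^\perp.
\end{equation}
In particular $|a|,|b|\le\ee$ for every $u$.

\begin{lem}\label{lem2}
There is a function $M(p,q)$, analytic at $(0,0)$, with $M(0,0)=\kappa_{n-1}$, such that for all small $\ee>0$ and all $u\in S^{n-1}$,
$$m_{K_\ee}(u)=M\bigl(\ee^2,\ee^2(1-u_n^2)\bigr).$$
\end{lem}

\begin{proof}
The equation
$$(t^2+r^2)^{3/2}+(at+sr)^3=1$$
holds at $t=a=s=0$, $r=1$. At this point its left side is analytic and has $r$-derivative $3$. So it has a solution $r=r(t,a,s)$, analytic at the origin, with $r(0,0,0)=1$. Put
$$A(t,a,b)=\frac1{n-1}\int_{S^{n-2}}r(t,a,bv_1)^{n-1}\,dv.$$
As $|v_1|\le1$, the Taylor series of $r^{n-1}$ can be integrated termwise, and so $A$ is analytic at the origin.

Let $\ee$ and $|t|$ be small, so that $K_\ee$ is convex and $tu\in\inte K_\ee$ for all $u\in S^{n-1}$, and let $a,b,w$ satisfy (\ref{split}). For $v\in S^{n-1}\cap u^\perp$, the point $x=tu+rv$ has $|x|^2=t^2+r^2$ and $\ee x_n=at+b\langle v,w\rangle r$. It therefore lies on $\partial K_\ee$ when $r$ is the positive number $r(t,a,b\langle v,w\rangle)$. A ray from an interior point of a convex body meets the boundary just once, so this number is $\rho_{K_\ee-tu}(v)$. By (\ref{polar}),
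$$A_{K_\ee,u}(t)=A(t,a,b).$$

Next, $A(t,0,0)=\kappa_{n-1}(1-t^2)^{(n-1)/2}$, so at the origin $\partial A/\partial t=0$ and $\partial^2A/\partial t^2\ne0$. Hence the equation $\partial A/\partial t=0$ has a solution $t=\tau(a,b)$, analytic at the origin, with $\tau(0,0)=0$. By Brunn's theorem this critical point gives the maximal section. Thus, for small $\ee$ and all $u$,
\begin{equation}\label{N}
m_{K_\ee}(u)=N(a,b),\qquad\text{where}\quad N(a,b)=A(\tau(a,b),a,b).
\end{equation}
The function $N$ is analytic at the origin, and $N(0,0)=\kappa_{n-1}$.

Every pair $(a,b)\ne(0,0)$ occurs in (\ref{split}), with $\ee=\sqrt{a^2+b^2}$ and suitable $u,w$. Replacing $u$ by $-u$ changes the sign of $a$, replacing $w$ by $-w$ changes the sign of $b$, and neither affects the left side of (\ref{N}). So $N$ is even in each variable near the origin. Its Taylor series then contains only even powers, that is, $N(a,b)=N_0(a^2,b^2)$ with $N_0$ analytic at the origin. In view of (\ref{ab}), we can take $M(p,q)=N_0(p-q,q)$.
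\end{proof}

\begin{lem}\label{lem3}
If $M(p,q)$ is analytic at $(0,0)$ and $M(0,0)=\kappa_{n-1}$, then there is a function $H(p,q)$, analytic at $(0,0)$, with $H(0,0)=1$, such that for small $|p|$ and $|q|$,
$$\frac1{n-1}\int_{S^{n-2}}H(p,qv_1^2)\,dv=M(p,q).$$
\end{lem}

\begin{proof}
Write $M(p,q)=\sum_{j,k\ge0}c_{jk}p^jq^k$, the series being absolutely convergent for $|p|,|q|\le\eta$, say. Define
$$\mu_k=\frac1{n-1}\int_{S^{n-2}}v_1^{2k}\,dv\qquad\text{and}\qquad H(p,q)=\sum_{j,k\ge0}\frac{c_{jk}}{\mu_k}\,p^jq^k.$$
Keeping only the cap $v_1\ge1/2$ in the integral shows that $\mu_k\ge c\,4^{-k}$, where $c>0$ depends only on $n$. So the series for $H$ converges absolutely for $|p|\le\eta$ and $|q|\le\eta/4$. Termwise integration gives the required identity, and $H(0,0)=1$ because $\mu_0=\kappa_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $M$ from Lemma~\ref{lem2} and the corresponding $H$ from Lemma~\ref{lem3}, and put
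\begin{equation}\label{L}
\rho_{L_\ee}(v)=H(\ee^2,\ee^2v_n^2)^{1/(n-1)},\qquad v\in S^{n-1}.
\end{equation}
For small $|\ee|$ the right side is an analytic function of $(\ee,v)$, and it equals $1$ when $\ee=0$. By (C), for small $\ee>0$ it is the radial function of a convex body $L_\ee$. Since it depends on $v$ only through $v_n^2$, the body $L_\ee$ is origin symmetric and is a body of revolution about the $x_n$-axis. Its maximal sections are therefore central. For any $u\in S^{n-1}$, with $b$ as in (\ref{split}), formulas (\ref{polar}) and (\ref{ab}) and Lemmas~\ref{lem3} and~\ref{lem2} give
$$m_{L_\ee}(u)=A_{L_\ee,u}(0)=\frac1{n-1}\int_{S^{n-2}}H(\ee^2,b^2v_1^2)\,dv=M(\ee^2,b^2)=m_{K_\ee}(u).$$
Let $K=K_\ee$ and $L=L_\ee$ with $\ee>0$ small. Lemma~\ref{lem1} supplies the stated properties of $K$, and by (C) both radial functions tend to $1$ in every $C^k(S^{n-1})$ as $\ee\to0$.
\end{proof}

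\section{Concluding remarks}\label{conclude}

By Funk's section theorem, at most one origin-symmetric convex body has the inner section function of $K_\ee$. So $(K_\ee,L_\ee)$ is exactly the pair that \cite{GRYZ} attaches to the parameter $\ee^3$. Formula (\ref{L}) gives a convergent expansion for the second member of that pair, and shows that it is analytic, jointly in the direction and in $\ee$.

The only quantitative estimate in the proof is the crude bound $\mu_k\ge c\,4^{-k}$. Inverting the spherical Radon transform loses derivatives, and controlling that loss is the task of the Fourier analysis in \cite{GRYZ}. In Lemma~\ref{lem3} the inversion costs at most a factor of $4$ in a radius of convergence. This is harmless, because $H$ is evaluated only where $0\le q\le p=\ee^2$.

Our argument prescribes $K$ and solves for $L$. It does not yield the theorem of \cite{NRZ2}, in which $L$ is required to be a ball.

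\begin{thebibliography}{9}

\bibitem{A} N.~H.~Abel, {\em Opl\"osning af et Par Opgaver ved Hjelp af bestemte Integraler}, Magazin for Naturvidenskaberne, Aargang I, Bind 2, Christiania, 1823.

\bibitem{F} P.~Funk, {\em \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math. Ann. {\bf 74} (1913), 278--300.

\bibitem{G} R.~J.~Gardner, {\em Geometric Tomography}, second edition, Cambridge University Press, New York, 2006.

\bibitem{GRYZ} R.~J.~Gardner, D.~Ryabogin, V.~Yaskin, and A.~Zvavitch, {\em A problem of Klee on inner section functions of convex bodies}, J. Differential Geom. {\bf 91} (2012), 261--279; arXiv:1101.3364.

\bibitem{Kl} V.~Klee, {\em Is a body spherical if its HA-measurements are constant?}, Amer. Math. Monthly {\bf 76} (1969), 539--542.

\bibitem{KP} S.~G.~Krantz and H.~R.~Parks, {\em A Primer of Real Analytic Functions}, second edition, Birkh\"auser, Boston, 2002.

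\bibitem{NRZ1} F.~Nazarov, D.~Ryabogin, and A.~Zvavitch, {\em Non-uniqueness of convex bodies with prescribed volumes of sections and projections}, Mathematika {\bf 59} (2013), 213--221; arXiv:1112.3976.

\bibitem{NRZ2} F.~Nazarov, D.~Ryabogin, and A.~Zvavitch, {\em An asymmetric convex body with maximal sections of constant volume}, J. Amer. Math. Soc. {\bf 27} (2014), 43--68; arXiv:1201.0393.

\end{thebibliography}

\end{document}
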